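# Complete self-similar expansions for the semilinear damped wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}+u_t-\Delta u=F(u)$ on $\mathbb R^N$ for a power nonlinearity of any real degree $p>1+2/N$. We show that decaying solutions with nonzero limiting mass have an expansion in self-similar profiles and powers of $\log t$, to the full order allowed by the moments of the data. The limited smoothness of $F$ imposes no restriction on the order. The results cover every dimension. For the absorbing equation with $N\ge3$ they cover data of any size and every $p>1+2/N$. We also show that the mass condition cannot be dropped.

## 1. Introduction and results

Consider real solutions of

$$Lu:=u_{tt}+u_t-\Delta u=F(u),\qquad (u,u_t)|_{t=0}=(u_0,u_1),\qquad x\in\mathbb R^N. \tag{1.1}$$

Throughout, $p>1+2/N$, $F(0)=0$, and $|F(a)-F(b)|\le C(|a|+|b|)^{p-1}|a-b|$. We call $F$ *homogeneous* if $F(\lambda a)=\lambda^pF(a)$ for $\lambda>0$. Examples are $\pm|u|^p$ and $\pm|u|^{p-1}u$. Put

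$$A=\frac N2(p-1)-1>0,\qquad G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t},\qquad G=G_1,$$

$$M=\int(u_0+u_1)\,dx+\int_0^\infty\!\!\int F(u)\,dx\,dt.$$

We write $[k]$ for the integer part, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $L^q_k$ for $L^q$ with weight $(1+|x|)^k$.

### Previous results

The best arbitrary-order result I know is due to Kawakami and Takeda [KT], building on [IKK, T1]. They assume $N\le3$, with $p\ge2$ if $N=3$. They require $u_1$ and $\partial^\alpha u_0$, $|\alpha|\le[N/2]$, to lie in $L^1_K\cap L^\infty_K$. For solutions with the linear decay rates they construct functions $U_j$ with

$$t^{\frac N2(1-\frac1q)}\|u(t)-U_j(t)\|_q=o(t^{-K/2})+O(t^{-(j+1)A}),$$

with a logarithmic loss if $(j+1)A=K/2$. The $U_j$ are iterated Duhamel integrals containing moments of $F(u(s))$ at all times $s$. They therefore depend on the whole history of the unknown solution, and they do not identify the profiles or the powers of $t$ that occur.

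Second-order expansions are in [GR, KU]. Takeda [T2] obtained higher-order heat-kernel expansions when $p>1+(K+2)/N$. This means $A>K/2$, so no nonlinear profile is visible at that order.

For $N\ge4$, the results I know for general $p$ give only the leading term [HKN, IIW]. For large data and $F=-|u|^{p-1}u$, the Gaussian leading term was obtained for $N\le4$, in various ranges of $p$ [Ka, INZ, N2]. Almost sharp decay bounds are known in all dimensions when $(N-2)p\le N$ [Wk].

For the semilinear heat equation, Kusaba and Ozawa [KO] point out that the iterative method reaches all $p>1+2/N$ at the expense of self-similarity.

### New results

Let $\mathcal P$ be the algebra of smooth functions on $\mathbb R^N$ all of whose derivatives have polynomial growth. Let $\mathcal P[\tau]$ denote polynomials in $\tau$ with coefficients in $\mathcal P$. Fix a real number $K\ge0$.

Let $F$ be homogeneous, and let $c=(c_\alpha)_{|\alpha|\le K}$ be real numbers with $c_0\ne0$. The explicit recursion (2.2)–(2.3) below defines $w_{jl}\in\mathcal P[\tau]$ for integers $j,l\ge0$, with $w_{00}=c_0$. Set

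$$S_K^c(x,t)=G_t(x)\sum_{jA+l/2\le K/2}t^{-jA-l/2}\,w_{jl}\Big(\frac x{\sqrt t},\log t\Big). \tag{1.2}$$

We use the norms

$$|f|_{k,t}=\int\Big(1+\frac{|x|}{\sqrt{1+t}}\Big)^k|f|\,dx,\qquad \|f\|_{k,t}=|f|_{k,t}+(1+t)^{N/2}\|f\|_\infty .$$

The second dominates $t^{\frac N2(1-\frac1q)}\|f\|_q$ for all $1\le q\le\infty$. For $N\le 3$ our hypothesis is the following.

**(H$_K$)** The functions $u_1$ and $\partial^\alpha u_0$, $|\alpha|\le[N/2]$, lie in $L^1_K\cap L^\infty$. The function $u\in L^\infty_{\rm loc}([0,\infty);L^1)$ is a mild solution of (1.1) with $\|u(t)\|_\infty\le C(1+t)^{-N/2}$.

Such a solution exists for every $p>1+2/N$ when the unweighted norms of the data are small [MN, HO, N1].

**Theorem 1.** *Let $N\le3$, let $F$ be homogeneous, and assume (H$_K$) and $M\neq0$. There is a unique $c$ with $c_0=M$ such that*
$$\|u(t)-S^c_K(t)\|_{K,t}=o(t^{-K/2})\qquad(t\to\infty).$$

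For higher dimensions put

$$I_m=\int\langle x\rangle^{2m}\big(u_0^2+|\nabla u_0|^2+u_1^2+|u_0|^{p+1}\big)dx,\qquad q_*=\frac N2(p-1)>1.$$

Let $u^{(n)}$ be the global finite-energy solution for the Lipschitz nonlinearity $F_n(a)=F(a)\min(1,n/|a|)^{p-1}$. A *limit solution* is a limit in $L^2_{\rm loc}$ of a subsequence of $u^{(n)}$. This is the usual construction of weak solutions [Sa].

**Theorem 2.** *Let $N\ge3$, let $F$ be homogeneous, and let $I_m<\infty$ for some $m>K+N/2$. Assume one of the following:*

* *(a) $F(u)=-|u|^{p-1}u$.*
* *(b) $p\le\frac{N+2}{N-2}$, and $I_{m_0}\le\varepsilon_0$ for some $m_0\in(N/2,m]$, where $\varepsilon_0=\varepsilon_0(N,F,m_0)>0$ is small.*
* *(c) Problem (1.1) has a bounded solution $u\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$ with $\|u(t)\|_{q_*}\to0$.*

*Then limit solutions exist and solve (1.1) weakly. For each of them, $F(u)$ is integrable in space-time and*
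$$\|\langle x/\sqrt t\rangle^m(u-MG_t)\|_2=o(t^{-N/4}).$$
*If $M\ne0$, there is a unique $c$ with $c_0=M$ such that*
$$\|\langle x/\sqrt t\rangle^m(u-S_K^c)\|_2=o(t^{-N/4-K/2}).$$
*In particular, $t^{\frac N2(1-\frac1q)}\|u-S^c_K\|_q=o(t^{-K/2})$ for $1\le q\le2$.*

If $p\le N/(N-2)$, the limit solution is the usual unique energy solution. In case (c) it is the given solution. Otherwise I do not claim uniqueness. For $N\ge4$, non-absorbing $F$ and $p>\frac{N+2}{N-2}$, the result is conditional on (c).

If the data have all moments, these theorems give an infinite asymptotic series. The condition $M\ne0$ holds for small multiples of data with $\int(u_0+u_1)\ne0$ in Theorem 1 and in cases (a) and (b). For $F=|u|^p$ it holds whenever $\int(u_0+u_1)\ge0$ and $u\not\equiv0$.

The next theorem needs neither homogeneity nor a mass condition.

**Theorem 3.** *Let $N\le3$. There is a family $U_c$, indexed by $c=(c_\alpha)_{|\alpha|\le K}$ and constructed from $N,F,K$ alone, with the following property. For each $u$ satisfying (H$_K$) there is exactly one $c$ with*
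$$\|u(t)-U_c(t)\|_{K,t}=o(t^{-K/2}).$$
*Moreover $c_0=M$.*

This covers all nonlinearities of [KT], adds the range $N=3$, $5/3<p<2$, and removes the weighted $L^\infty$ hypotheses. It also replaces the history of $u$ by finitely many numbers.

Finally, say that $u$ has a *complete self-similar expansion* if there are $\Phi_{\lambda,l}\in L^1_{\rm loc}$, indexed by real $\lambda$ and integers $l\ge0$, such that for every $\Lambda$

$$t^{N/2}u(\sqrt t\,y,t)=\sum_{\lambda\le\Lambda}\sum_l t^{-\lambda}(\log t)^l\,\Phi_{\lambda,l}(y)+o(t^{-\Lambda})\quad\text{in }L^1_{\rm loc},$$

the sum being finite.

**Theorem 4.** *Let $N\le3$, and let $F$ be homogeneous and not a polynomial. Assume (H$_K$) for all $K$. Suppose that $M=0$ and that $\|u(t)\|_1$ does not decay faster than every power of $t$. Then for almost every $a\in\mathbb R^N$, the solution $u(x+a,t)$ has no complete self-similar expansion.*

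An example satisfying these hypotheses is given in Section 7.

**Method.** The main observation is that $F$ need only be expanded at $MG_t$, which never vanishes, and that all corrections stay in the class $G\cdot\mathcal P$. The true remainder is then handled without higher derivatives of $F$.

I also use several known ideas: similarity variables and Hermite modes [Wy, GR], moment expansions [DZ], iterative improvement of decay [IKK, KT], heat supersolutions as energy weights [SW, Wk], relative energy [St], and Fourier splitting [Sc].

## 2. The profiles

In this section $F$ is homogeneous. Put $y=x/\sqrt t$, $\tau=\log t$, and

$$\mathcal H=-\Delta_y+\tfrac12y\cdot\nabla_y,\qquad Z=\partial_\tau-\tfrac12y\cdot\nabla_y+\tfrac14|y|^2-\tfrac N2 .$$

For $w=w(y,\tau)$, direct calculation gives $\partial_t(G_tw)=t^{-1}G_tZw$ and

$$L(G_tw)-F(G_tw)=t^{-1}G_t\Big[(\partial_\tau+\mathcal H)w+e^{-\tau}(Z-1)Zw-e^{-A\tau}G(y)^{p-1}F(w)\Big]. \tag{2.1}$$

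The Hermite polynomials $h_\alpha=\partial^\alpha G/G$ form an orthogonal basis of $L^2(G\,dy)$, and $\mathcal Hh_\alpha=\frac{|\alpha|}2h_\alpha$. Let $\Pi_\lambda$ be the orthogonal projection onto the span of the $h_\alpha$ with $|\alpha|=2\lambda$. It is zero if $2\lambda\notin\mathbb Z$.

**Lemma 1.** *Let $\lambda\ge0$ and $g\in\mathcal P[\tau]$. The equation $(\partial_\tau+\mathcal H-\lambda)w=g$ has exactly one solution in $\mathcal P[\tau]$ with a prescribed value of $\Pi_\lambda w(\cdot,0)$. If $g$ is independent of $\tau$ and $\Pi_\lambda g=0$, then $w$ is independent of $\tau$.*

*Proof.* We first show that $\mathcal H-\lambda$ is bijective on $(1-\Pi_\lambda)\mathcal P$. Injectivity follows by taking Hermite coefficients.

For surjectivity, fix an integer $n>2\lambda$. Polynomials are inverted termwise, so we may assume that $g\in\mathcal P$ is orthogonal to all polynomials of degree less than $n$. Then $\int G\,\partial^\alpha g=0$ for $|\alpha|<n$. Mehler's formula reads

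$$T_\sigma g(y):=e^{-\sigma\mathcal H}g(y)=\int g\big(e^{-\sigma/2}y+\sqrt{1-e^{-\sigma}}\,z\big)G(z)\,dz .$$

It gives $\partial^\alpha T_\sigma=e^{-|\alpha|\sigma/2}T_\sigma\partial^\alpha$. Hence, for $|\alpha|\ge n$,

$$|\partial^\alpha T_\sigma g(y)|\le C_\alpha e^{-n\sigma/2}\langle y\rangle^{C_\alpha}.$$

For $|\alpha|<n$, the function $v=\partial^\alpha T_\sigma g$ has $G$-mean zero, so $v(y)=\int(v(y)-v(z))G(z)\,dz$. The same bound then follows by descending induction on $|\alpha|$. Thus $\int_0^\infty e^{\lambda\sigma}T_\sigma g\,d\sigma$ lies in $\mathcal P$ and is the required preimage.

The unique solution of the original equation is now the finite sum

$$w=\Pi_\lambda w(\cdot,0)+\int_0^\tau\Pi_\lambda g\,d\tau'+\sum_{i\ge0}(-\partial_\tau)^i(\mathcal H-\lambda)^{-i-1}(1-\Pi_\lambda)g.\qquad\square$$

Let $c_0\ne0$, and set $c_\alpha=0$ for $|\alpha|>K$. Put $w_{00}=c_0$ and $\lambda_{jl}=jA+l/2$. Define $f_{jl}$ by the formal binomial expansion

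$$\sum f_{jl}\,a^jb^l=F(c_0)\Big(c_0^{-1}\sum w_{jl}\,a^jb^l\Big)^p .$$

Terms with a negative index are zero. For $(j,l)\ne(0,0)$ and $\lambda=\lambda_{jl}$, define $w_{jl}$ by

$$(\partial_\tau+\mathcal H-\lambda)w_{jl}=G^{p-1}f_{j-1,l}-(Z-\lambda)(Z-\lambda+1)w_{j,l-2}, \tag{2.2}$$

$$\Pi_\lambda w_{jl}(\cdot,0)=\begin{cases}\sum_{|\alpha|=l}c_\alpha h_\alpha,&j=0,\\ 0,&j\ge1.\end{cases} \tag{2.3}$$

Since $G^{p-1}\in\mathcal P$, Lemma 1 solves these equations by induction on $j+l$. The function $w_{jl}$ depends only on the $c_\alpha$ with $|\alpha|\le l$.

**Where logarithms occur.** *The function $w_{jl}$ is independent of $\tau$ unless $j'A\in\mathbb Z$ for some $1\le j'\le j$. In particular, there are no logarithms if $p$ is irrational.*

To see this for $j=0$, note that $\partial_t(t^i\partial^\alpha G_t)=it^{i-1}\partial^\alpha G_t+t^i\Delta\partial^\alpha G_t$. By induction, the right side of (2.2) is a combination of $h_\alpha$ with $|\alpha|\ge l+2$, so $\Pi_{l/2}$ annihilates it. For general $j$, uniqueness shows that $w_{jl}$ and the right side of (2.2) have parity $(-1)^l$ in $y$. Hence $\Pi_{\lambda_{jl}}$ annihilates that side unless $jA\in\mathbb Z$. The last assertion of Lemma 1 completes the induction.

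The first nonlinear term has a closed form. We have $G^p=(4\pi)^{-1-A}p^{-N/2}G_{1/p}$, and the Hermite expansion of $G_{1/p}/G$ is $\sum_i(1/p-1)^i\Delta^iG/(i!\,G)$. Therefore

$$t^{-A}G_tw_{10}=\frac{F(c_0)}{(4\pi)^{1+A}p^{N/2}}\sum_{i\ge0}\frac{(1/p-1)^i}{i!}\,\frac{t^{i-A}}{i-A}\,\Delta^iG_t,$$

where $t^0/0$ means $\log t$. So a logarithm does occur whenever $A$ is an integer and $F(M)\ne0$.

## 3. Linear estimates

Write $f\in\mathcal X_\nu$ if $\|f(t)\|_{k,t}\le C_k(1+t)^{-\nu}$ for every $k$. For expressions containing $G_t$ we only consider $t\ge1$.

Let $\Gamma(t)$ be the fundamental solution of $L$. The mild solution of $Lr=f$ with data $(r_0,r_1)$ is

$$r(t)=(\partial_t\Gamma+\Gamma)(t)*r_0+\Gamma(t)*r_1+\int_0^t\Gamma(t-s)*f(s)\,ds. \tag{3.1}$$

Here $\widehat\Gamma=(e^{tb_+}-e^{tb_-})/\omega$, with $\omega=\sqrt{1-4|\xi|^2}$ and $b_\pm=(-1\pm\omega)/2$.

Fix a radial $\chi\in C_c^\infty(\{|\xi|<1/4\})$ equal to $1$ for $|\xi|\le1/8$. Define $d(t)$ by $\widehat d=\chi e^{tb_+}/\omega$. Then $Ld=0$.

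Suppose $a(\xi)$ is smooth for $|\xi|<1/2$ and $a(\xi)=P(i\xi)+O(|\xi|^{l+1})$, where $P$ is a homogeneous polynomial of degree $l$, possibly zero. Then

$$a(D)d-P(\partial)G_t\in\mathcal X_{(l+1)/2},\qquad\text{and in particular}\qquad \partial_t^j\partial^\alpha d\in\mathcal X_{j+|\alpha|/2}. \tag{3.2}$$

Indeed, $b_+\le-|\xi|^2$ and $b_+=-|\xi|^2+O(|\xi|^4)$ on the support of $\chi$. Hence each $\eta$-derivative of $t^{l/2}(a\widehat d\,)(\eta/\sqrt t,t)-P(i\eta)e^{-|\eta|^2}$ is $O(t^{-1/2}e^{-|\eta|^2/2})$.

The *slow part* $v$ of $r$ is obtained by replacing $\Gamma$ with $d$ in (3.1). Thus

$$v(t)=d(t)*g+\int_0^td(t-s)*f(s)\,ds,\qquad g=r_1+\big(\chi_1(1+b_+)\big)(D)r_0,$$

where $\chi_1$ is a slightly wider cutoff. If $r_0,r_1\in L^1_k$, then $g\in L^1_k$ and $\int g=\int(r_0+r_1)$.

**Lemma 2.** *Let $k\ge0$, $\nu>0$, $g\in L^1_k$ and $|f(t)|_{k,t}\le C(1+t)^{-1-\nu}$. Assume either*

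* *(i) $2\nu<k$ and $2\nu\notin\mathbb Z$, or*
* *(ii) $2\nu>k$.*

*Put $n=[\min(2\nu,k)]$. Let $\epsilon(t)$ stand for $O(t^{-\nu})$ in case (i) and for $o(t^{-k/2})$ in case (ii). Let $m_{j\alpha}$ be the integral of $(-s)^j(-z)^\alpha/(j!\,\alpha!)$ against the measure $g\,dz\otimes\delta_{s=0}+f\,dz\,ds$. Then*

$$\Big|v-\sum_{2j+|\alpha|\le n}m_{j\alpha}\partial_t^j\partial^\alpha d\Big|_{k,t}=\epsilon(t). \tag{3.3}$$

*Suppose also that $\|v(t)\|_1=O(t^{-\mu})$ with $\mu>\nu-\frac12$. Then there is a real homogeneous polynomial $P$ of degree $n$ with*

$$|v-P(\partial)G_t|_{k,t}=\epsilon(t). \tag{3.4}$$

*Here $P=0$ if $n<2\mu$, and $P=m_{00}$ if $n=0$. If the hypothesis on $f$ holds in $\|\cdot\|_{k,t}$, so do both conclusions.*

*Proof.* Let $t\ge1$. The part of the Duhamel integral with $s\ge t/2$ is $O(t^{-\nu})$ in the relevant norm, by Young's inequality. Since $n<2\nu$, the moments converge, and their parts with $s\ge t/2$ contribute $O(t^{-\nu})$ by (3.2).

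For $s\le t/2$ put $\rho=(|z|+\sqrt s)/\sqrt t$. Then

$$\Big\|d(\cdot-z,t-s)-\sum_{2j+|\alpha|\le n}\frac{(-s)^j(-z)^\alpha}{j!\,\alpha!}\partial_t^j\partial^\alpha d(t)\Big\|_{k,t}\le C\vartheta(\rho),$$

where $\vartheta(\rho)=\rho^{n+1}$ for $\rho\le1$ and $\vartheta(\rho)=\rho^k$ for $\rho\ge1$. This follows from (3.2), by Taylor's formula when $\rho\le1$ and by the triangle inequality when $\rho\ge1$. Moreover, for $0\le\sigma\le k$,

$$\int\rho^\sigma|f(z,s)|\,dz\le Ct^{-\sigma/2}(1+s)^{\sigma/2-1-\nu}.$$

In case (i), use $\vartheta\le\rho^\sigma+\rho^k$ with $\sigma=\min(n+1,k)>2\nu$. Integration over $s\le t/2$ gives $O(t^{-\nu})$, and $g$ contributes $O(t^{-\sigma/2})$.

In case (ii), $t^{k/2}\vartheta(\rho)\to0$ pointwise because $n+1>k$. It is dominated by $(|z|+\sqrt s)^k$, which is integrable against the measure. Dominated convergence completes the proof of (3.3).

The sum in (3.3) equals $a(D)d$ with $a=\sum m_{j\alpha}b_+^j(i\xi)^\alpha$. Suppose the first nonzero Taylor term of $a$ has degree $l\le n$. By (3.2) and (3.3), $t^{l/2}\|v(t)\|_1$ has a positive limit. Hence $l\ge2\mu>2\nu-1>n-1$, so $l=n\ge2\mu$. Now (3.2) gives (3.4), with $P=0$ if there is no such term. $\square$

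The difference $\chi(D)r-v$ is given by (3.1) with the kernel $-\mathcal F^{-1}[\chi e^{tb_-}/\omega]$, which decays exponentially in the Schwartz space. So for integrable data and $f$ as in Lemma 2, in every dimension,

$$\|\chi(D)r-v\|_1=O(t^{-1-\nu}). \tag{3.5}$$

In low dimensions the high frequencies can be included as well. The next lemma is a version of the decompositions in [MN, HO, N1].

**Lemma 3.** *Let $N\le3$, let $B=\Gamma-d$, and let $\|\cdot\|$ be the norm of $L^1_k$ or of $L^\infty$. For some $\theta>0$,*

$$\|B(t)*f\|\le Ce^{-\theta t}\|f\|,\qquad\|\partial_tB(t)*f\|\le Ce^{-\theta t}\sum_{|\alpha|\le[N/2]}\|\partial^\alpha f\|.$$

*Proof.* Let $\widehat S=\sin(t|\xi|)/|\xi|$. By the classical formulas for the wave equation, $S(t)*f=t\int f(\cdot+tz)\,d\sigma(z)$ for a probability measure $\sigma$ on the closed unit ball. For $N=1$, $\partial_tS=\frac12(\delta_t+\delta_{-t})$.

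The kernel $J=e^{t/2}\Gamma$ satisfies $J=S+\frac14S\circledast J$, where $\circledast$ is space-time convolution. Hence $\Gamma=\Gamma_0+\Gamma_1$ with

$$\Gamma_0=e^{-t/2}\big(S+\tfrac14S\circledast S\big),\qquad\Gamma_1=\tfrac1{16}e^{-t/2}\,S\circledast S\circledast J .$$

The formulas for $S$ show that $\Gamma_0$ satisfies both estimates. So does $(1-\chi(D))\Gamma_0$.

For $|\xi|\ge1/8$ we have $|\partial_\xi^\alpha\widehat S|\le C(1+t)^{|\alpha|}|\xi|^{-1}$. On complex balls of a small fixed radius about these $\xi$, the quantity $|\operatorname{Im}\sqrt{\zeta\cdot\zeta-1/4}|$ stays below a constant less than $1/2$. By Cauchy's estimates, all $\xi$-derivatives of $\widehat J$ and $\partial_t\widehat J$ are therefore $O(e^{(1/2-2\theta)t})$ for some $\theta>0$.

Consequently all $\xi$-derivatives of $(1-\chi)\widehat\Gamma_1$ and of its time derivative are $O(e^{-\theta t}\langle\xi\rangle^{-2})$. This bound is square integrable for $N\le3$. By Plancherel and Cauchy–Schwarz, these two kernels are $O(e^{-\theta t})$ in $L^1_k$.

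Finally, $B=(1-\chi(D))\Gamma-\mathcal F^{-1}[\chi e^{tb_-}/\omega]$. $\square$

Thus, if $N\le3$, the data of $r$ are as in (H$_k$), and $\|f(t)\|_{k,t}\le C(1+t)^{-1-\nu}$, then

$$\|r-v\|_{k,t}\le C(1+t)^{-1-\nu}. \tag{3.6}$$

## 4. Approximate solutions

Put $\Lambda=K/2+1$. Fix an irrational $\delta$ with $0<2\delta<\min(A,\frac12)$ such that $K/\delta$ is not an odd integer. We construct two families $U_c$, each with the following properties.

**(U1)** $U_c=0$ for $c=0$. Each $U_c$ lies in $\mathcal X_0$ and is a mild solution of $LU_c=F(U_c)-e_c$, with Schwartz data and $e_c\in\mathcal X_{1+\Lambda}$.

**(U2)** If $n\le K$ and $c_\alpha=c'_\alpha$ for $|\alpha|<n$, then

$$U_{c'}-U_c-\sum_{|\alpha|=n}(c'_\alpha-c_\alpha)\partial^\alpha G_t\in\mathcal X_{n/2+\delta}.$$

### The self-similar family

Here $F$ is homogeneous, and either $c=0$ or $c_0\ne0$. For $c_0\neq0$ put

$$W=\sum_{\lambda_{jl}\le\Lambda}e^{-\lambda_{jl}\tau}w_{jl},\qquad U_c=\zeta(t)\,G_tW,$$

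where $\zeta$ is smooth, vanishes for $t\le1$, and equals $1$ for $t\ge2$. For $\tau\ge0$,

$$|W-c_0|\le Ce^{-\delta\tau}\langle y\rangle^C. \tag{4.1}$$

Choose an integer $n\ge\max(p,\Lambda/\delta)$. Then, for **all** real $z$,

$$\Big|F(c_0+z)-F(c_0)\sum_{i<n}\binom pi\Big(\frac z{c_0}\Big)^i\Big|\le C|z|^n. \tag{4.2}$$

For $|z|\le|c_0|/2$ this is Taylor's theorem. For $|z|\ge|c_0|/2$, each term on the left is $O(|z|^n)$.

Insert $W$ in (2.1) and apply (4.2) with $z=W-c_0$. By (4.1), the Taylor remainder is $O(e^{-\Lambda\tau}\langle y\rangle^C)$. What remains in the bracket is a finite sum of terms in $e^{-\lambda_{jl}\tau}\mathcal P[\tau]$. Those with $\lambda_{jl}\le\Lambda$ vanish by (2.2). Hence $|e_c|\le Ct^{-1-\Lambda}G_t\langle y\rangle^C$, which proves (U1).

For $n=0$, (U2) follows from (4.1). For $n\ge1$, the profiles $w_{jl}$ for $c$ and $c'$ agree when $l<n$. The profiles $w_{0n}$ differ by $\sum_{|\alpha|=n}(c'_\alpha-c_\alpha)h_\alpha$. All other terms have $\lambda_{jl}>n/2+\delta$. This proves (U2).

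Finally, by construction,

$$U_c-S_K^c\in\mathcal X_\nu\quad\text{for some }\nu>K/2. \tag{4.3}$$

### The general family

Here $N\le3$, and $F$ and $c$ are arbitrary. For $f\in\mathcal X_{1+\nu}$ with $\nu>0$ and $2\nu\notin\mathbb Z$, put

$$R_\nu f=\int_0^t\Gamma(t-s)*f(s)\,ds-\sum_{2j+|\alpha|<2\nu}m_{j\alpha}\partial_t^j\partial^\alpha d,$$

with the moments of Lemma 2 for $g=0$. Then $LR_\nu f=f$, the data of $R_\nu f$ are Schwartz, and $R_\nu f\in\mathcal X_\nu$ by (3.3) and (3.6).

Write $e(V)=F(V)-LV$, and start with $U^{[-1]}=0$. Suppose $n\le K$ and $U^{[n-1]}\in\mathcal X_0$ has been constructed with $e(U^{[n-1]})\in\mathcal X_{1+\Lambda}$. Put $\nu_i=n/2+(i+1)\delta$ and

$$V_0=U^{[n-1]}+\sum_{|\alpha|=n}c_\alpha\partial^\alpha d,\qquad V_{i+1}=V_i+R_{\nu_i}e(V_i).$$

If $V,V'\in\mathcal X_0$ and $V-V'\in\mathcal X_\nu$, then $F(V)-F(V')\in\mathcal X_{1+A+\nu}$. Hence $e(V_0)\in\mathcal X_{1+\nu_0}$, and inductively

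$$e(V_{i+1})=F(V_{i+1})-F(V_i)\in\mathcal X_{1+\nu_{i+1}}.$$

Let $U^{[n]}=V_i$ for the first $i$ with $\nu_i\ge\Lambda$, and set $U_c=U^{[n]}$ for $n=[K]$. Then (U1) holds.

The function $U^{[n-1]}$ depends only on the $c_\alpha$ with $|\alpha|<n$, and by (3.2),

$$U_c-U^{[n-1]}-\sum_{|\alpha|=n}c_\alpha\partial^\alpha G_t\in\mathcal X_{n/2+\delta}.$$

This gives (U2).

## 5. Proof of Theorems 1 and 3

Use the self-similar family for Theorem 1 and the general family for Theorem 3.

**An a priori bound.** Write $F(u)=Vu$, so that $\|V(t)\|_\infty\le C(1+t)^{-1-A}$. By (3.2) and Lemma 3, the free solution is bounded in $|\cdot|_{K,t}$, and $|\Gamma(t-s)*f|_{K,t}\le C|f|_{K,s}$.

Consider the Picard series of the linear equation $Lu=Vu$. Its $i$-th term is bounded in $|\cdot|_{K,t}$ by $C\big(C\int_0^\infty\|V\|_\infty\,ds\big)^i/i!$. By uniqueness in $L^\infty_{\rm loc}L^1$, its sum is $u$. Therefore $\|u(t)\|_{K,t}\le C$.

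**Induction.** Put $\mu_i=(i-\frac12)\delta$, so that $2\mu_i\notin\mathbb Z\cup\{K\}$. Suppose that $\mu=\mu_i<K/2$ and that $r=u-U_c$ satisfies

$$\|r(t)\|_{K,t}\le C(1+t)^{-\mu}.$$

This holds for $i=0$ with $c=0$. Let $\nu=\mu_{i+1}$. Then

$$f:=Lr=F(u)-F(U_c)+e_c,\qquad\|f(t)\|_{K,t}\le C(1+t)^{-1-\nu}.$$

By (3.6) and Lemma 2 with $k=K$, we have $\|r-P(\partial)G_t\|_{K,t}=\epsilon(t)$, with $P$ homogeneous of degree $n\le K$.

Add the coefficients of $P$ to $c$, and call the result $c'$. At the first step $n=0$ and $P=M$. At later steps $\mu>0$, so $c_0$ does not change. Thus $c'$ is an admissible parameter.

If $P\ne0$, then $n/2+\delta\ge\mu+\delta=\nu$. So in all cases (U2) gives

$$\|u-U_{c'}\|_{K,t}=\epsilon(t).$$

If $2\nu<K$, this is the next induction hypothesis. After finitely many steps $2\nu>K$, and the error is $o(t^{-K/2})$.

**Uniqueness.** Suppose $c$ and $c'$ first differ in degree $n\le K$. By (U2), $t^{n/2}\|U_c-U_{c'}\|_1$ has a positive limit, so the two functions cannot both approximate $u$ to order $o(t^{-K/2})$.

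This proves Theorem 3. Together with (4.3) it proves Theorem 1. $\square$

## 6. Proof of Theorem 2

For $N\ge4$ the fundamental solution is not a measure, so Lemma 3 is unavailable. We replace it by a weighted relative energy estimate.

For fixed $n$, the nonlinearity $F_n$ is Lipschitz, so $u^{(n)}$ is continuous in time with values in the weighted energy space. The energy identities below follow by approximation with smooth compactly supported data. All constants are independent of $n$.

### Step 1. The weight

Fix a small $\varepsilon>0$. For $\eta>0$ put

$$\varphi=G+\eta\langle y\rangle^{-2m},\qquad Q=-\frac{\Delta\varphi+\frac12y\cdot\nabla\varphi}\varphi .$$

At each point, $Q$ is a convex combination of $N/2$ and a fixed function $m+O(\langle y\rangle^{-2})$. So $Q$ is bounded and tends to $m$ at infinity. As $\eta\to0$, $Q\to N/2$ locally uniformly. Since $m>N/2$, we can fix $\eta$ so that $Q\ge N/2-\varepsilon$ everywhere.

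Let $s=T+t$ with $T\ge2$, and put $\psi=1/\varphi(x/\sqrt s)$. From now on $Q$ is evaluated at $x/\sqrt s$. Uniformly in $T$,

$$\psi\asymp\langle x/\sqrt s\rangle^{2m},\qquad s|\psi_t|+\sqrt s\,|\nabla\psi|\le C\psi .$$

Integration by parts gives

$$\mathcal B(r):=\int\Big(\psi|\nabla r|^2+r\nabla\psi\cdot\nabla r-\tfrac12\psi_tr^2\Big)=\int\frac{|\nabla(\psi r)|^2}\psi+\frac1{2s}\int Q\psi r^2 .$$

We also have $\mathcal B(r)\ge\frac12\int\psi|\nabla r|^2-\frac Cs\int\psi r^2$. Taking a convex combination, we find $\kappa\in(0,\frac14]$, independent of $T$, with

$$\mathcal B(r)\ge4\kappa\int\psi|\nabla r|^2+\frac1{2s}\int\Big(Q-\frac\varepsilon2\Big)\psi r^2. \tag{6.1}$$

### Step 2. The relative energy

Let $U=U_c$ belong to the self-similar family, and let $e=e_c$. If $c\ne0$, we consider only $t\ge T$, with $T$ so large that $|U|\le\frac12$. Put $r=u^{(n)}-U$ and

$$g(U,r)=F(U)-F_n(U+r),\qquad H=\int_0^rg(U,\sigma)\,d\sigma,\qquad\Theta=r^2\min(|r|,n)^{p-1}.$$

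Then $Lr+g=e$, and

$$|H|+|rg|\le C\big(|U|^{p-1}r^2+\Theta\big). \tag{6.2}$$

Define

$$X=\int\psi r^2,\qquad Y=\int\psi\big(r_t^2+|\nabla r|^2+|H|\big),$$
$$E=\int\psi\big(r_t^2+|\nabla r|^2+2H+rr_t+\tfrac12r^2\big).$$

**Lemma 4.** *Let $0\le\gamma\le m$. There is $\eta_0>0$ such that the following holds for large $T$. In cases (b) and (c), consider only times at which $\|r(t)\|_{q_*}\le\eta_0$. Then $E\asymp X+Y$, $\int\psi\Theta\le CE$, and*

$$E'+\frac\gamma sE+\kappa\int\psi|\nabla r|^2+\frac1{2s}\int(Q-\gamma-2\varepsilon)\psi r^2\le Cs^{-1-N/2-2\Lambda}. \tag{6.3}$$

*If $U=0$, the right side can be replaced by zero.*

*Proof.* **Coercivity.** In case (a), $g$ is increasing in $r$ and vanishes at $r=0$, so $0\le H\le rg$. Also $\Theta\le C(H+r^2)$. This is trivial for $|r|\le1$. For $|r|\ge1$ it follows from $|U+r|\ge|r|/2$ and

$$-\int_0^aF_n\ge\frac{a^2\min(|a|,n)^{p-1}}{p+1}.$$

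In cases (b) and (c), the Hölder and Sobolev inequalities give

$$\int\psi|r|^{p+1}\le C_N\|r\|_{q_*}^{p-1}\,\|\nabla(\sqrt\psi\,r)\|_2^2 . \tag{6.4}$$

With (6.2) and $\|U\|_\infty^{p-1}\le CT^{-A}/s$, this yields

$$\int\psi\big(|H|+|rg|+\Theta\big)\le C\big(\eta_0^{p-1}+T^{-A}\big)\Big(\int\psi|\nabla r|^2+\frac Xs\Big).$$

Choose $\eta_0$ small and $T$ large. In all three cases we obtain $E\asymp X+Y$ and $\int\psi\Theta\le CE$. By (6.1) we also obtain

$$\int\psi(r_t^2+rg)+\mathcal B(r)\ge2\kappa Y+\frac1{2s}\int(Q-\varepsilon)\psi r^2. \tag{6.5}$$

**The energy identity.** Multiply $Lr+g=e$ by $\psi(2r_t+r)$ and integrate:

$$\begin{aligned}E'+\int\psi(r_t^2+rg)+\mathcal B(r)={}&\int\psi_t\big(r_t^2+|\nabla r|^2+2H+rr_t\big)-2\int r_t\nabla\psi\cdot\nabla r\\&+\int\psi e\,(2r_t+r)+2\int\psi H_UU_t .\end{aligned}$$

The first two terms on the right are at most $Cs^{-1/2}(Y+X/s)$. For any $\sigma>0$, (U1) bounds the third by

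$$\sigma(Y+X/s)+C_\sigma s\int\psi e^2\le\sigma(Y+X/s)+C_\sigma s^{-1-N/2-2\Lambda}.$$

The last term occurs only when $c_0\neq0$. We have $H_U=F'(U)r-F_n(U+r)+F(U)$. This is $O(|U|^{p-2}r^2)$ when $|r|\le|U|/2$, and $O(|r|\min(|r|,n)^{p-1})$ otherwise. Hence

$$|H_U|\le C\big(|U|^{p-2}r^2+r^2+\Theta\big)\qquad\text{and}\qquad|H_U|\le C(1+\Theta).$$

With $y=x/\sqrt t$, we also have $|U_t|\le Ct^{-1}G_t\langle y\rangle^C$. We split space into two regions.

* Where $|W-c_0|\le|c_0|/2$, we have $|U|\asymp G_t$, so $|U_t|(|U|^{p-2}+1)\le Ct^{-2}$. Here we use the first bound on $H_U$.
* Elsewhere, (4.1) forces $\langle y\rangle$ to exceed a positive power of $t$. So $|U_t|\le C_it^{-i}G(y)^{1/2}$ for every $i$. Here we use the second bound.

Altogether, for every $i$,

$$\int\psi|H_UU_t|\le Cs^{-2}(X+Y)+C_is^{-i}.$$

Finally, $E\le(\frac12+\sigma)X+C_\sigma Y$. Combine these estimates with (6.5), taking first $\sigma$ small and then $T$ large. This gives (6.3). $\square$

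### Step 3. A priori bounds and existence

Take $U=0$ and $\gamma=N/2-3\varepsilon$. By (6.3), $s^\gamma E$ is nonincreasing as long as Lemma 4 applies.

In case (b), first use this with $m_0$ in place of $m$. We have $1<q_*\le2N/(N-2)$. Hölder's inequality if $q_*\le2$, and Sobolev's inequality otherwise, give

$$\|u^{(n)}\|_{q_*}^2\le Cs^{N(1/q_*-1/2)_+}E.$$

For $\varepsilon$ small, depending only on $N$ and $p$, this exponent is less than $\gamma$. If $\varepsilon_0$ is small, a continuity argument therefore gives

$$\|u^{(n)}(t)\|_{q_*}^2\le C\varepsilon_0(1+t)^{-\beta}\qquad(t\ge0)$$

for some $\beta>0$. In case (c), $u^{(n)}=u$ for large $n$. So in both cases $\|u^{(n)}(t)\|_{q_*}\to0$ uniformly for large $n$. Since also $\|U(t)\|_{q_*}\to0$, Lemma 4 applies at all large times for every fixed $U$.

We also need uniform bounds on finite time intervals. These are immediate in case (c). In cases (a) and (b), let $\psi_0=(1+|x|^2/m^2)^m$, so that $|\nabla\psi_0|\le\psi_0$. With $U=0$ and $r=u^{(n)}$, put

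$$E_0=\int\psi_0\big(r_t^2+|\nabla r|^2+r^2+2H\big).$$

This controls $\int\psi_0(r_t^2+|\nabla r|^2+r^2+\Theta)$. In case (a) the reason is $H\ge\Theta/(p+1)$. In case (b) it follows from (6.4) for the weight $\psi_0$, under a smallness condition on $\varepsilon_0$ that does not depend on $m$. The energy identity then gives $E_0'\le CE_0$.

By these bounds and the Rellich and Arzelà–Ascoli theorems, $u^{(n)}$ is relatively compact in $C([0,t];L^1\cap L^2)$ for every $t$. Since $|F_n(u^{(n)})|^{1+1/p}\le C\Theta$, Vitali's theorem gives $F_n(u^{(n)})\to F(u)$ in $L^1_{\rm loc}$ along a convergent subsequence. So limit solutions exist and solve (1.1).

Fix a limit solution $u$, and put

$$\mathcal N(r)=\int\Big(1+\frac{|x|}{\sqrt{1+t}}\Big)^{2m}\big(r^2+|r|^{p+1}\big)dx.$$

Take $3\varepsilon\le\delta$. The monotonicity of $s^\gamma E$ at large times and Fatou's lemma give

$$\mathcal N(u)\le C(1+t)^{-N/2+\delta}. \tag{6.6}$$

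### Step 4. Low frequencies control the remainder

Let $0<\nu\le\Lambda$ with $N/2+2\nu<m$. We claim that

$$\|\chi(D)(u-U)\|_1=O(t^{-\nu})\quad\Longrightarrow\quad\mathcal N(u-U)=O(t^{-N/2-2\nu}). \tag{6.7}$$

Choose $\gamma$ and $\varepsilon$ with $N/2+2\nu<\gamma<m-2\varepsilon$. Since $Q\to m$ at infinity, $(Q-\gamma-2\varepsilon)\psi\ge-C$. For $R/\sqrt s\le1/8$, splitting frequencies at $|\xi|=R/\sqrt s$ gives

$$s^{-1}\|r\|_2^2\le R^{-2}\|\nabla r\|_2^2+CR^Ns^{-1-N/2}\|\chi(D)r\|_1^2 .$$

Take $R$ large and then $T$ large. The gradient term is absorbed in (6.3), and we obtain

$$(s^\gamma E)'\le Cs^{\gamma-1-N/2}\Big(\|\chi(D)(u^{(n)}-U)\|_1^2+s^{-2\Lambda}\Big),\qquad t\ge T.$$

By Step 3 and (6.2), $E(T)$ is bounded uniformly in $n$. Integrate from $T$ to $t$ and let $n\to\infty$. Use convergence in $C([0,t];L^1)$ on the right and Fatou's lemma on the left. This proves (6.7).

### Step 5. Induction

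Choose $k\in(K,m-N/2)$ with $[k]=[K]$, and take $\delta$ so small that also $2\delta<k-K$. Let $\mu_i=(i-\frac12)\delta$ as before. Suppose that $\mu=\mu_i<K/2$ and that $r=u-U_c$ satisfies

$$\mathcal N(r)\le C(1+t)^{-N/2-2\mu}.$$

By (6.6), this holds for $i=0$ with $c=0$. Put $\nu=\mu+\delta$, so that $0<2\nu<k$.

Cauchy–Schwarz gives $|r|_{k,t}\le C(1+t)^{-\mu}$. If $p\le2$, Hölder's inequality gives

$$\big||r|^p\big|_{k,t}\le|r|_{k,t}^{2-p}\,|r^2|_{k,t}^{p-1}\le C(1+t)^{-1-A-p\mu}.$$

If $p\ge2$, then $\big||r|^p\big|_{k,t}\le\mathcal N(r)$. Both bounds are $O((1+t)^{-1-\nu})$, because $\mu\ge-\delta/2$, $N\ge3$ and $2\delta<\min(A,\frac12)$. Since

$$|Lr|\le C\big(|U_c|^{p-1}|r|+|r|^p\big)+|e_c|,$$

we get $|Lr|_{k,t}\le C(1+t)^{-1-\nu}$. For $i=0$ this shows that $F(u)$ is integrable.

Taking the Fourier transform in $x$ shows that the weak solution $r$ satisfies (3.1). By (3.5) and case (i) of Lemma 2,

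$$\|\chi(D)r-P(\partial)G_t\|_1=O(t^{-\nu}).$$

Update $c$ to $c'$ as in Section 5. The function $(1-\chi(D))P(\partial)G_t$ is exponentially small in $L^1$, so (U2) gives $\|\chi(D)(u-U_{c'})\|_1=O(t^{-\nu})$. Then (6.7) gives the induction hypothesis for $\nu$.

The first step has $P=M$. It proves the assertion about $u-MG_t$, also when $M=0$. If $M\ne0$, continue until $2\nu>K$ and use (4.3). Uniqueness of $c$ follows from (U2), and the $L^q$ bounds follow from Hölder's inequality. $\square$

## 7. Proof of Theorem 4

By the hypothesis on $\|u(t)\|_1$, the vector $c$ of Theorem 3 is nonzero for some $K$. Comparing $U_c$ with the zero member of the family by (U2), we get

$$\|u-P(\partial)G_t\|_{0,t}=o(t^{-n/2}), \tag{7.1}$$

where $P\ne0$ is homogeneous of degree $n$. Since $M=0$, we have $n\ge1$.

Suppose that the set $\mathcal A$ of those $a$ for which $u(\cdot+a,\cdot)$ has a complete expansion is not null. After a translation we may assume $0\in\mathcal A$. Let $\Phi_{\lambda,l}$ be the profiles of $u$.

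**The profiles are smooth.** Translation by $a$ replaces $y$ with $y+a/\sqrt t$. Expanding test functions by Taylor's formula, we see that for $a\in\mathcal A$ the profiles of the translate are the distributions

$$\sum_\alpha\frac{a^\alpha}{\alpha!}\,\partial^\alpha\Phi_{\lambda-|\alpha|/2,\,l}.$$

These sums are finite. Viewed in the quotient space $\mathcal D'/L^1_{\rm loc}$, each is a polynomial in $a$ that vanishes on $\mathcal A$, so it vanishes identically. Thus all derivatives of all $\Phi_{\lambda,l}$ are locally integrable, and the profiles are smooth.

**The function $F(P(\partial)G)$ is smooth.** The rescaled function $u_R(x,t)=R^{N/2}u(\sqrt R\,x,Rt)$ satisfies

$$R^{-1}\partial_t^2u_R+\partial_tu_R-\Delta u_R=R^{-A}F(u_R).$$

As $R\to\infty$, the left side has an expansion in $\mathcal D'(\mathbb R^N\times(0,\infty))$ in the scale $R^{-\lambda}(\log R)^l$, with smooth coefficients. By (7.1), the right side multiplied by $R^{A+np/2}$ tends to $F(P(\partial)G_t)$. By uniqueness of asymptotic coefficients, this limit is smooth.

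**Contradiction.** The polynomial $h=P(\partial)G/G$ is nonzero and has $G$-mean zero, so it changes sign. On $\{h>0\}$ we have $\mathcal Hh=\frac n2h>0$. Apply Hopf's lemma in a ball in $\{h>0\}$ that touches the zero set. This gives a zero of $h$ at which $\nabla h\ne0$.

Near that point $P(\partial)G$ is a smooth coordinate, so $F$ is smooth near $0$. A homogeneous function that is smooth at $0$ is a polynomial. This contradicts the hypothesis. $\square$

**Example.** Let $F=|u|^{p-1}u$, where $A>1/2$ and $p$ is not an odd integer. Take data $(0,\varepsilon\phi)$ with $\varepsilon$ small, where $\phi\in C_c^\infty$ is odd in $x_1$ and $\int x_1\phi\ne0$.

Then $u$ is odd in $x_1$, so $M=0$. By the small-data theory and the a priori bound of Section 5, $\|u(t)\|_{2,t}\le C\varepsilon$. The moment $b(t)=\int x_1u\,dx$ satisfies

$$b''+b'=\int x_1F(u)\,dx=O\big(\varepsilon^p(1+t)^{-1/2-A}\big).$$

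So $b(t)$ tends to $\varepsilon\int x_1\phi+O(\varepsilon^p)\ne0$. Since $b(t)^2\le C(1+t)\|u(t)\|_1$, the $L^1$ norm does not decay faster than $1/t$, and Theorem 4 applies. Hence the condition $M\ne0$ cannot be dropped from Theorem 1.
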